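\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\mm}{mm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Maximum size matchings on general graphs:\\A local viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\U_G$ be the set of vertices left uncovered by a uniform random maximum size matching of a finite graph $G$. M\'esz\'aros proved that on bounded degree trees, $\U_G$ can be approximated locally, and its normalized entropy is Benjamini-Schramm continuous. He asked whether the local approximation extends to all bounded degree graphs. We show that it does, with a polynomial radius. If $G$ has maximum degree at most $D$, then the whole set $\U_G$ can be sampled up to $\varepsilon|V(G)|$ expected errors by a rule of radius $O(\varepsilon^{-7}\log^3D)$. We deduce that the normalized entropy of $\U_G$ is Benjamini-Schramm continuous for arbitrary graphs, even without a degree bound. For forests, we determine the optimal rates, and they do not depend on the degrees. For general graphs, the radius has to grow with $D$.

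The main step is the construction of a local process on matchings that gains entropy whenever its one vertex marginals are far from the correct ones.
\end{abstract}

\section{Introduction}

Given a finite graph $G$, let $\mm(G)$ be the number of its maximum size matchings, and let $\M_G$ be one of them, chosen uniformly at random. We write $U(M)$ for the set of vertices not covered by a matching $M$, and we set $\U_G=U(\M_G)$.

M\'esz\'aros \cite{mesz} proved that if $G$ is a tree, then $\U_G$ is a determinantal process. He drew two conclusions for trees of bounded degree. First, around most vertices, the law of $\U_G$ is nearly determined by a ball of bounded radius \cite[Theorem 2]{mesz}. Second, the Shannon entropy $H(\U_G)$, which on a tree equals $\log\mm(G)$, is Benjamini-Schramm continuous after normalization \cite[Theorem 3]{mesz}. He asked whether the first statement holds for general graphs, if the approximating process is not required to be determinantal. We extend both statements to general graphs.

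For random subsets $X,Y$ of a finite set, let $W(X,Y)$ be the minimum of $\E|X\sd Y|$ over all couplings. An \emph{$R$-local function} $\varphi(G,o)$ is a real function of the isomorphism class of the rooted ball $B_R(G,o)$. An \emph{$R$-local rule} produces a random set $\widehat\U_G\subseteq V(G)$ as follows. The vertices receive independent uniform labels from $[0,1]$, and whether $o\in\widehat\U_G$ is a fixed measurable function of the isomorphism class of the labeled ball $B_R(G,o)$.

\begin{theorem}\label{thmmain}
For any $D\ge2$ and $0<\varepsilon<1/2$, there are an $R=O(\varepsilon^{-7}\log^3D)$, an $R$-local rule and an $R$-local function $\varphi$ such that every finite graph $G$ with maximum degree at most $D$ satisfies
\[
W(\U_G,\widehat\U_G)\le\varepsilon|V(G)|
\qquad\text{and}\qquad
\Big|H(\U_G)-\sum_{o\in V(G)}\varphi(G,o)\Big|\le\varepsilon|V(G)|.
\]
\end{theorem}

Here and below, all implicit constants are absolute. The theorem controls the whole set $\U_G$. Restricting it to windows answers the question of M\'esz\'aros.

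\begin{corollary}\label{corwindow}
For any $D\ge2$, $r\ge0$ and $0<\varepsilon<1/2$, there is an $R$, polynomial in $D^{r+1}/\varepsilon$, with the following property. In any finite graph $G$ with maximum degree at most $D$, for all but $\varepsilon|V(G)|$ vertices $o$, the law of $\U_G\cap B_r(G,o)$ is within total variation distance $\varepsilon$ of a law that depends only on $B_R(G,o)$.
\end{corollary}

Our next theorem needs no degree bound.

\begin{theorem}\label{thment}
Let $G_1,G_2,\dots$ be any Benjamini-Schramm convergent sequence of finite graphs. Then
\[\lim_{n\to\infty}\frac{H(\U_{G_n})}{|V(G_n)|}\]
exists. If some set of $o(|V(G_n)|)$ edges meets every even cycle of $G_n$, then $\log\mm(G_n)/|V(G_n)|$ converges to the same limit.
\end{theorem}

The second statement cannot hold without an assumption on the cycles, since it fails even for regular bipartite graphs \cite{acfk}. Theorem \ref{thment} shows that the discontinuity comes entirely from the conditional entropy $H(\M_G\mid\U_G)$.

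In the setting of \cite{mesz}, we can find the optimal rates.

\begin{theorem}\label{thmforest}
For any $R\ge2$, there are an $R$-local rule and an $R$-local function $\varphi$ such that every finite forest $G$, with arbitrary degrees, satisfies
\[
\frac{W(\U_G,\widehat\U_G)}{|V(G)|}=O\Big(\frac1R\Big)
\qquad\text{and}\qquad
\frac1{|V(G)|}\Big|\log\mm(G)-\sum_{o\in V(G)}\varphi(G,o)\Big|=O\Big(\frac{\log R}R\Big).
\]
Both bounds are optimal up to a constant factor, already for paths.
\end{theorem}

Comparing Theorems \ref{thmmain} and \ref{thmforest} raises two questions.
\begin{itemize}
\item Can the radius in Theorem \ref{thmmain} be independent of $D$? It cannot. In Subsection \ref{subdeg}, we show that $R=\Omega(\log D/\log\log D)$ is necessary for $\varepsilon=1/3$.
\item For a fixed $D$, does $R=O(1/\varepsilon)$ suffice to sample $\U_G$ on all graphs? We have not been able to decide this. Our proof gives $R=\varepsilon^{-6-o(1)}$, and our best lower bound is $\Omega(1/\varepsilon)$.
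\end{itemize}

Besides \cite{mesz}, the closest earlier work is that of Bordenave, Lelarge and Salez \cite{bls}, who proved that the one vertex marginals of $\U_G$ can be approximated locally on general graphs. They compare $\M_G$ with the monomer-dimer model at a small temperature $z$. The error of this comparison is of order $1/|\log z|$, while the correlation length is polynomial in $1/z$, see \cite{bgknt}. So this approach gives a radius exponential in $1/\varepsilon$. The zero temperature model on infinite graphs was studied further by Bencs and M\'esz\'aros \cite{bm}. Local algorithms are known for finding \emph{some} almost maximum matching \cite{no,el,harris}, but they do not control its law.

For determinantal processes, entropy convergence was proved in \cite{meszent}, and approximation by finitely dependent processes on sofic groups in \cite{lt}. A recent preprint \cite{openai} shows that invariant strongly Rayleigh processes on countable groups are factors of i.i.d. That result concerns a single infinite process, whereas we need one rule of bounded radius for all finite graphs.

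Our proof works at zero temperature and uses no determinants. The main difficulty is that on a non-amenable graph, we cannot resample large blocks in parallel. Instead, we flip alternating paths of length $O(1/\varepsilon)$. Exponentially many such paths pass through a vertex, so their rates have to be chosen carefully. We choose them adaptively, by locally solving a packing problem for which $\M_G$ itself supplies a good solution. This yields the one vertex marginals. A deletion process then turns the marginals into a sampler and into a formula for the entropy.

\section{Definitions and statements of the results}

\subsection{Notation}

Graphs are simple, and logarithms are natural. A sequence of finite graphs $G_n$ is \emph{Benjamini-Schramm convergent} \cite{bs} if there is a random rooted locally finite graph $(G,o)$ such that for every $r$, the ball of radius $r$ around a uniform random vertex of $G_n$ converges in law to $B_r(G,o)$.

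Let $p_G(v)=\PP(v\in\U_G)$. For $A\subseteq V(G)$, the graph $G-A$ is obtained by deleting the vertices of $A$, and we set $p_{G-A}(v)=0$ for $v\in A$.

On $[0,1]$, let $\eta(t)=-t\log t$ and $\omega(t)=t+\eta(t)$. The function $\omega$ is concave and increasing. Since $\eta$ is concave and $\eta(1-t)\le t$, we have $|\eta(s)-\eta(t)|\le\omega(|s-t|)$, and the binary entropy function is at most $\omega$. If $X$ and $Y$ are coupled random subsets of an $n$-element set, then $|H(X)-H(Y)|\le H(X\sd Y)$. Thus, by subadditivity and Jensen's inequality,
\begin{equation}\label{fano}
|H(X)-H(Y)|\le n\,\omega\big(W(X,Y)/n\big).
\end{equation}

\subsection{Preliminaries on deleting vertices}

The second part of the next lemma is the zero temperature form of a known recursive coupling along alternating paths, see \cite{cg,yz}.

\begin{lemma}\label{lemdel}
Let $G$ be a finite graph, and let $A,B\subseteq V(G)$.
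\begin{enumerate}[(i)]
\item If $\PP(A\subseteq\U_G)>0$, then given $A\subseteq\U_G$, the set $\U_G\setminus A$ has the law of $\U_{G-A}$.
\item We have $\sum_v|p_{G-A}(v)-p_{G-B}(v)|\le W(\U_{G-A},\U_{G-B})\le|A\sd B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the maximum size matchings of $G$ that avoid $A$ are exactly the maximum size matchings of $G-A$. The first inequality in (ii) is clear. For the second, by the triangle inequality, it suffices to prove that $W(\U_G,\U_{G-v})\le1$ for all $G$ and $v$. We use induction on $|V(G)|$. Given that $v$ is uncovered, $\U_G$ has the law of $\U_{G-v}\cup\{v\}$. Given that $v$ is matched to $w$, it has the law of $\U_{G-v-w}$, which is within distance $1$ of $\U_{G-v}$ by induction. Mixing these couplings gives the statement.
\end{proof}

\subsection{The one vertex marginals and a formula for the entropy}

We will deduce Theorem \ref{thmmain} from the following two results.

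\begin{theorem}\label{thmmarg}
For any $D\ge2$ and $0<\delta<1/2$, there are an $R_1=O(\delta^{-5}\log(1/\delta)\log^3D)$ and an $R_1$-local function $\widehat p_G(v)\in[0,1]$ such that every finite graph $G$ with maximum degree at most $D$ satisfies
\[\sum_{v\in V(G)}|\widehat p_G(v)-p_G(v)|\le\delta|V(G)|.\]
\end{theorem}

Give each element of $\U_G$ an independent exponential clock of rate $1$, and let $X_s$ be the set of elements whose clock has rung by time $s$. This way of revealing a random set is the negative fields localization of Chen and Eldan \cite{ce}.

\begin{proposition}\label{propformula}
For any finite graph $G$, we have
\[H(\U_G)=\int_0^\infty\E\sum_{v\in V(G)}\eta\big(p_{G-X_s}(v)\big)\,ds.\]
\end{proposition}

\section{Local approximation of the one vertex marginals}

In this section, we prove Theorem \ref{thmmarg}. The graph $G$ has $n$ vertices, maximum degree at most $D$ and matching number $\nu(G)$. We fix an integer $L\ge3$, and we set
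\[q=L\log(D+1)>2,\qquad\kappa=L^{-2},\qquad\beta=2+\log(1/\kappa),\qquad K=10^4.\]
For a matching $M$, let $M(u)$ be the partner of $u$, with $M(u)=*$ if $u$ is uncovered.

\subsection{Comparing a random matching with $\M_G$}

A \emph{move} is an ordered pair $m=(m^-,m^+)$ of disjoint matchings whose union is a path with at least $2$ and at most $L$ vertices. Its vertex set is $V(m)$, and its reverse is $\bar m=(m^+,m^-)$. The move is \emph{augmenting} if $|m^+|=|m^-|+1$, and \emph{neutral} if $|m^+|=|m^-|$.

We say that $m$ is \emph{available} in $M$ if $M(u)=m^-(u)$ for all $u\in V(m)$. In this case, \emph{performing} $m$ replaces $m^-$ by $m^+$. The result is a matching in which $\bar m$ is available. Observe that the path of $m$ is a component of $M\sd M'$, with $m^-\subseteq M$ and $m^+\subseteq M'$, if and only if $m$ is available in $M$ and $\bar m$ is available in $M'$.

Let $\mu(m)$ be the probability that $m$ is available in $\M_G$. If $m$ is neutral, then performing it is a bijection from the maximum size matchings where $m$ is available to those where $\bar m$ is available. So $\mu(m)=\mu(\bar m)$ for neutral moves.

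From now on, $\F$ is either the family of all augmenting moves or the family of all neutral moves. A \emph{weighting} is a nonnegative function $c$ on the paths underlying the moves in $\F$. We write $c(m)$ for its value on the path of $m$, and $\langle c,c'\rangle=\sum_Pc(P)c'(P)$, where each path is counted once. In both cases,
\[c^*(m)=\mu(\bar m)\]
is a well-defined weighting.

Let $M$ be any random matching, and let $\pi(m)$ be the probability that $m$ is available in $M$. We define a weighting $d$ and a number $J$ by
\[
d(m)=\begin{cases}\pi(m)&\text{in the augmenting case},\\|\pi(m)-\pi(\bar m)|&\text{in the neutral case},\end{cases}
\qquad J=\langle c^*,d\rangle.
\]
We write $J_{\rm aug}$ and $J_{\rm neu}$ when we need to distinguish the two cases. Take $\M_G$ independent of $M$. Then $\sum_{m\in\F}\pi(m)\mu(\bar m)$ is at most the expected number of path components of $M\sd\M_G$, so $J\le n$.

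The next lemma rests on the classical idea of exchanging the components of the symmetric difference of two independent matchings, as in \cite{vdb}.

\begin{lemma}\label{lemcompare}
Let $g=\nu(G)-\E|M|$. Then $g\le J_{\rm aug}+n/L$, and
\[\sum_v\big|\PP(v\in U(M))-p_G(v)\big|\le2g+\frac{2n}L+2J_{\rm neu}.\]
\end{lemma}
\begin{proof}
No component of $M\sd\M_G$ has more edges from $M$ than from $\M_G$, because $\M_G$ has maximum size. Hence, exactly $\nu(G)-|M|$ components are augmenting paths for $M$. At most $n/L$ components have more than $L$ vertices, and the expected number of augmenting components with at most $L$ vertices is $J_{\rm aug}$. This gives the first inequality.

The difference $\mathbf 1(v\in U(M))-\mathbf 1(v\in\U_G)$ is nonzero only if $v$ is an endpoint of a path component. The augmenting components and the long components contribute at most $2g+2n/L$ to the sum in the lemma. Now let $P$ be the path of a neutral move, let $v$ be one of its two endpoints, and let $m$ be the move on $P$ with $m^-(v)=*$. The contribution of $P$ to the expected difference at $v$ is $\pi(m)\mu(\bar m)-\pi(\bar m)\mu(m)$, whose absolute value is $c^*(P)d(P)$. Summing over $P$ and $v$ gives the second inequality.
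\end{proof}

\subsection{A smooth bound on the congestion}

We want to propose moves at rates $c(m)$ without many collisions. To this end, we construct a smooth upper bound on the total weight of the available moves through a vertex.

Fix a vertex $v$. For $m\in\F$ with $v\in V(m)$, list $V(m)$ as $u_1,\dots,u_k$ in the following order. We start with $u_1=v$. Then come the vertices met when we leave $v$ along its edge in $m^-$, and then those met when we leave $v$ along its edge in $m^+$. One of these two lists may be empty. The \emph{word} of $m$ is
\[a_1b_1a_2b_2\dots a_kb_k,\qquad\text{where }a_i=m^-(u_i),\quad b_i=m^+(u_i).\]
The prefix $a_1b_1\dots a_ib_i$ determines whether $i=k$, and if not, it determines $u_{i+1}$. The whole word determines $m$. Thus, the prefixes of all these words form a rooted tree, whose leaves correspond to the moves in $\F$ through $v$. Every node has at most $D+1$ children.

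Given a weighting $c$, we assign values to the nodes. The leaf of $m$ has value $c(m)$. A node of odd depth gets the sum of the values of its children. An inner node of even depth gets the $\ell^q$ norm of the values of its children. Let $N_v(c)$ be the value of the root, with $N_v=0$ if no move in $\F$ contains $v$. Let
\[\Phi(c)=\sum_vN_v(c)^2.\]
The function $N_v$ is convex, nondecreasing and homogeneous of degree $1$. It is smooth on positive weightings, and it depends only on the weights of the paths through $v$. We write $\partial_P$ for the partial derivative with respect to $c(P)$.

\begin{lemma}\label{lemnorm}
\hfill
\begin{enumerate}[(i)]
\item For any matching $M$, the sum of $c(m)$ over the moves $m\in\F$ that contain $v$ and are available in $M$ is at most $N_v(c)$.
\item We have $N_v(c^*)\le e$.
\item Let $c$ be positive, and let $c'$ be obtained by multiplying the weights of some paths by $1+1/q$. Then $\Phi(c')-\Phi(c)\le2\langle\nabla\Phi(c),c'-c\rangle$.
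\end{enumerate}
\end{lemma}
\begin{proof}
In each part, we use induction from the leaves towards the root.

(i) The total weight of the available moves below a node is at most the value of that node. Indeed, at an inner node of depth $2i$, all these moves lie below the single child with $a_{i+1}=M(u_{i+1})$.

(ii) For a node $x$, let $E_x$ be the event that $\M_G(u_j)=b_j$ for every letter $b_j$ of $x$. We claim that if $x$ contains the letters $a_1,\dots,a_i$, but not $a_{i+1}$, then its value is at most $e^{(L-i)/L}\PP(E_x)$. At a leaf, the value is $\mu(\bar m)=\PP(E_x)$. At a node of odd depth, the events of the children are disjoint subsets of $E_x$. At an inner node of even depth, the events of the children are equal to $E_x$, and taking the $\ell^q$ norm costs a factor of at most $(D+1)^{1/q}=e^{1/L}$. The claim follows, and at the root it gives (ii).

(iii) Consider an inner node with values $y$ and $y'$ under $c$ and $c'$, and let $y_j$ and $y_j'$ be the values of its children. Put $\theta_j=(y_j/y)\,\partial y/\partial y_j$, so that $\sum_j\theta_j=1$. Then
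\[(y'/y)^q\le\sum_j\theta_j\,(y_j'/y_j)^q.\]
At even depth, $\theta_j=(y_j/y)^q$, and this is an equality. At odd depth, $\theta_j=y_j/y$, and this is Jensen's inequality. Assume that $N_v\neq0$. By induction and the chain rule,
\[\Big(\frac{N_v(c')}{N_v(c)}\Big)^q\le\sum_P\theta_P\Big(\frac{c'(P)}{c(P)}\Big)^q,\qquad\text{where }\theta_P=\frac{c(P)\,\partial_PN_v(c)}{N_v(c)},\quad\sum_P\theta_P=1.\]
Let $\theta$ be the sum of $\theta_P$ over the modified paths. As $(1+1/q)^q\le3$, the right hand side is at most $1+2\theta$. Raising both sides to the power $2/q\le1$, we get
\[N_v(c')^2-N_v(c)^2\le\frac{4\theta}qN_v(c)^2=2\langle\nabla N_v^2(c),c'-c\rangle.\]
Now sum over $v$.
\end{proof}

\subsection{Choosing the rates}

By Lemma \ref{lemnorm}(ii), the weighting $c^*$ has small congestion, but it cannot be computed locally. The next lemma provides a local substitute. The method of multiplicative increments comes from parallel algorithms for packing problems \cite{ln,young}.

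\begin{lemma}\label{lempack}
There is a positive weighting $c$ such that
\[\langle c,d\rangle-\beta\Phi(c)\ge\frac{J^2}{K\beta n}-\kappa^2n.\]
Moreover, $c(P)$ is an isomorphism invariant function of the graph and of the values of $d$ within distance $O(L^3\log^2D)$ of $P$.
\end{lemma}
\begin{proof}
We start with the constant weighting $c_0\equiv\sigma$, where $\sigma=\kappa\beta^{-1}(D+1)^{-2L}$. Each of our trees has at most $(D+1)^{2L}$ leaves, so $\Phi(c_0)\le\kappa^2n/\beta^2$. Given the current weighting $c$, call a path $P$ \emph{active} if
\[c(P)\le1\qquad\text{and}\qquad\partial_P\Phi(c)\le\frac{d(P)}{4\beta}.\]
In one round, we multiply the weights of all active paths by $1+1/q$. A path can be active in at most $I=1+\lfloor2q\log(1/\sigma)\rfloor=O(L^2\log^2D)$ rounds. We perform $2I$ rounds, and we let $c$ be the final weighting. Since $\partial_P\Phi$ involves only the paths that meet $P$, the locality statement follows.

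Let $S=\langle c,d\rangle$. Summing Lemma \ref{lemnorm}(iii) over the rounds gives
\begin{equation}\label{eqphi}
\Phi(c)\le\frac{\kappa^2n}{\beta^2}+\frac S{2\beta}.
\end{equation}

Every path is active in at most half of the rounds. Hence, there is a round in which the active paths contribute at most $J/2$ to the sum $J=\langle c^*,d\rangle$. Let $\tilde c\le c$ be the weighting at the start of this round. The paths with $\tilde c(P)>1$ contribute at most $S$, because $c^*\le1$. All other inactive paths satisfy $d(P)<4\beta\,\partial_P\Phi(\tilde c)$. By convexity and homogeneity, $\langle\nabla N_v(\tilde c),c^*\rangle\le N_v(c^*)\le e$. So these paths contribute at most
\[4\beta\langle\nabla\Phi(\tilde c),c^*\rangle\le8e\beta\sum_vN_v(\tilde c)\le8e\beta\sqrt{n\Phi(c)}.\]
Therefore, $J/2\le S+8e\beta\sqrt{n\Phi(c)}$.

It follows that either $S\ge J/4\ge J^2/(4n)$, or $\Phi(c)\ge J^2/(K\beta^2n)$, as $(32e)^2<K$. Using \eqref{eqphi} in the second case, we obtain in both cases that
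\[\frac S2\ge\frac{J^2}{K\beta n}-\frac{\kappa^2n}\beta.\]
By \eqref{eqphi} again, $S-\beta\Phi(c)\ge S/2-\kappa^2n/\beta$. Since $\beta\ge2$, the lemma follows.
\end{proof}

\subsection{One step of the process}

Let $M$ be a random matching, and let $c$ be provided by Lemma \ref{lempack}. Note that $c$ depends on the law of $M$, but not on its value. In the augmenting case, let $\F'=\F$. In the neutral case, let $\F'=\{m\in\F:\pi(m)>\pi(\bar m)\}$.

Take independent Poisson variables $Y_m$ with means $c(m)$ for $m\in\F'$, independent of $M$. We \emph{propose} $Y_m$ copies of every $m\in\F'$ that is available in $M$. Let $\Pi$ be the multiset of proposals. A proposal is \emph{accepted} if it is vertex disjoint from all other proposals, including other copies of the same move. Let $\Xi$ be the set of accepted proposals, and let $\Gamma$ be the multiset of rejected ones. We obtain $M'$ from $M$ by performing all the moves in $\Xi$.

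The use of entropy in the next lemma is in the spirit of Holley's free energy method \cite{holley}.

\begin{lemma}\label{lemstep}
In the augmenting case, we have $|M'|\ge|M|$ and
\[\E|M'|-\E|M|\ge\frac{J^2}{K\beta n}-\kappa^2n.\]
In the neutral case, we have $|M'|=|M|$ and
\[H(M')-H(M)\ge\frac{J^2}{K\beta n}-2\kappa^2n.\]
\end{lemma}
\begin{proof}
Write $N_v=N_v(c)$ and $\Phi=\Phi(c)$. Given $M$, the number $Z_v$ of proposals containing $v$ is Poisson with mean at most $N_v$, by Lemma \ref{lemnorm}(i). Thus,
\begin{equation}\label{eqrej}
\PP(Z_v>0)\le N_v\qquad\text{and}\qquad\E|\Gamma|\le\sum_v\E Z_v(Z_v-1)\le\Phi.
\end{equation}
In the augmenting case, $\E|M'|-\E|M|=\E|\Pi|-\E|\Gamma|\ge\langle c,d\rangle-\Phi$, and Lemma \ref{lempack} applies.

Now consider the neutral case. For a matching $M_0$, let $\lambda(M_0)$ be the total weight of the moves $m\in\F'$ available in $M_0$. Let $\bar\lambda(M_0)$ be the total weight of those $m\in\F'$ for which $\bar m$ is available in $M_0$. By the choice of $\F'$,
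\begin{equation}\label{eqdrift}
\E\lambda(M)-\E\bar\lambda(M)=\langle c,d\rangle.
\end{equation}
The conditional probability of the observed value of $\Pi$, given $M$, is
\[Q_0=e^{-\lambda(M)}\prod_m\frac{c(m)^{\Pi(m)}}{\Pi(m)!},\]
where $\Pi(m)$ is the multiplicity of $m$.

We compare this with the following backward experiment, started from $M'$. First take a Poisson number of copies, with mean $c(m)$, of each $m\in\F'$ whose reverse is available in $M'$. If these copies are not vertex disjoint, then stop. Otherwise, perform their reverses. Then take a Poisson number of copies, with mean $\kappa c(m)$, of each $m\in\F'$ available in the resulting matching. The probability that the two stages produce the observed values of $\Xi$ and $\Gamma$ is
\[Q_1=e^{-\bar\lambda(M')}\prod_{m\in\Xi}c(m)\cdot e^{-\kappa\lambda(M)}\prod_m\frac{(\kappa c(m))^{\Gamma(m)}}{\Gamma(m)!}.\]
By Gibbs' inequality, $H(\Xi,\Gamma\mid M')\le-\E\log Q_1$. The pair $(M,\Pi)$ and the triple $(M',\Xi,\Gamma)$ determine each other, so
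\[H(M)-\E\log Q_0=H(M',\Xi,\Gamma)\le H(M')-\E\log Q_1.\]
The moves in $\Xi$ have multiplicity $1$ in $\Pi$, so the products in $Q_1/Q_0$ cancel, except for a factor $\kappa^{|\Gamma|}$. We obtain that
\begin{equation}\label{eqgain}
H(M')-H(M)\ge\E\lambda(M)-\E\bar\lambda(M')-\kappa\,\E\lambda(M)-\log(1/\kappa)\,\E|\Gamma|.
\end{equation}

A move that is available in $M'$, but not in $M$, contains a vertex $v$ with $Z_v>0$. We apply Lemma \ref{lemnorm}(i) to $M'$, recalling that $c(\bar m)=c(m)$. Together with \eqref{eqrej}, this gives
\[\E\bar\lambda(M')-\E\bar\lambda(M)\le\sum_v\PP(Z_v>0)N_v\le\Phi.\]
Furthermore, $\kappa\lambda(M)\le\sum_v\kappa N_v\le\Phi+\kappa^2n$. Inserting these bounds, \eqref{eqrej} and \eqref{eqdrift} into \eqref{eqgain}, we get $H(M')-H(M)\ge\langle c,d\rangle-\beta\Phi-\kappa^2n$. Lemma \ref{lempack} finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thmmarg}}

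Let $T=\lceil\beta L^2\log(D+1)\rceil$. Starting from $M_0=\emptyset$, we perform $T$ augmenting steps and then $T$ neutral steps, with fresh randomness in each step. This gives random matchings $M_0,\dots,M_{2T}$. Let $J_t$ be the value of $J$ in the step from $M_t$ to $M_{t+1}$.

Every random matching $M$ satisfies $0\le\E|M|\le n$ and $0\le H(M)\le n\log(D+1)$. Therefore, summing Lemma \ref{lemstep} over the $T$ steps of either phase gives
\[\frac1T\sum_tJ_t^2\le K\beta n^2\Big(\frac{\log(D+1)}T+2\kappa^2\Big)=O\Big(\frac{n^2}{L^2}\Big).\]
In particular, $J_t=O(n/L)$ for some $t<T$. The size of the matching never decreases, so Lemma \ref{lemcompare} shows that $\nu(G)-\E|M_t|=O(n/L)$ for all $t\ge T$. We define
\[\widehat p_G(v)=\frac1T\sum_{t=T}^{2T-1}\PP(v\in U(M_t)).\]
By the Cauchy-Schwarz inequality, the average of $J_t$ over the second phase is $O(n/L)$. So the second part of Lemma \ref{lemcompare} gives $\sum_v|\widehat p_G(v)-p_G(v)|=O(n/L)$.

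It remains to check locality. We claim that there is a $\rho=O(L^3\log^2D)$ such that for every vertex set $A$, the joint law of $(M_t(v))_{v\in A}$ is determined by the $t\rho$-neighborhood of $A$. Indeed, $M_{t+1}(v)$ is determined by the partners in $M_t$ and the variables $Y_m$ within distance $2L$ of $v$. These variables are independent of $M_t$. Their means, and the membership of the moves in $\F'$, are determined by the graph and the numbers $\pi(m)$ within a further distance $O(L^3\log^2D)$. The claim follows by induction on $t$.

All our constructions are invariant under isomorphisms. Hence, $\widehat p$ is a local function of radius $2T\rho=O(L^5\log L\log^3D)$. Taking $L$ to be a sufficiently large constant multiple of $1/\delta$ completes the proof.

\section{The local structure of $\U_G$ and its entropy}

\subsection{The proof of Proposition \ref{propformula}}

Let $k=|\U_G|$, which is deterministic. List $\U_G$ as $v_1,\dots,v_k$, in the order in which the clocks ring, and let $S_j=\{v_1,\dots,v_j\}$. This order is uniform, so the list has entropy $H(\U_G)+\log k!$. By Lemma \ref{lemdel}(i), given $v_1,\dots,v_j$, the next element is $v$ with probability $p_{G-S_j}(v)/(k-j)$. The chain rule gives
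\[H(\U_G)+\log k!=\sum_{j=0}^{k-1}\Big(\log(k-j)+\frac1{k-j}\,\E\sum_v\eta\big(p_{G-S_j}(v)\big)\Big).\]
The time for which $X_s=S_j$ is independent of the list, and it has mean $1/(k-j)$. Once $X_s=S_k$, all the marginals $p_{G-X_s}(v)$ vanish. The formula follows.

\subsection{The proof of Theorem \ref{thmmain}}

Let $n=|V(G)|$ and $0<\delta<1/3$. Let $\widehat p$ and $R_1$ be provided by Theorem \ref{thmmarg}, and set $\widehat p_{G-A}(v)=0$ for $v\in A$. Put $k=\lceil\delta^{-1}\log(1/\delta)\rceil$ and $s_0=k\delta$.

We define a growing random set $(A_s)_{0\le s\le s_0}$ with $A_0=\emptyset$. During the time interval $[j\delta,(j+1)\delta)$, each vertex $v\notin A_s$ joins the set independently, at rate $a_s(v)=\widehat p_{G-A_{j\delta}}(v)$. We let
\[\widehat\U_G=A_{s_0}.\]
One uniform label per vertex encodes all the randomness needed, so this is a $kR_1$-local rule. All rates are at most $1$. Thus, by Theorem \ref{thmmarg} and Lemma \ref{lemdel}(ii),
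\begin{equation}\label{eqrates}
\E\sum_{v\notin A_s}|a_s(v)-p_{G-A_s}(v)|\le\delta n+\E|A_s\setminus A_{j\delta}|\le2\delta n.
\end{equation}

Let $f$ be a function on the subsets of $V(G)$ such that $|f(A)-f(B)|\le|A\sd B|$. We define
\[F(A)=\E f(A\cup\U_{G-A})\qquad\text{and}\qquad u(A)=|\U_{G-A}|=\sum_vp_{G-A}(v).\]
Write $A+v$ for $A\cup\{v\}$. By Lemma \ref{lemdel}(ii), we have $|F(A+v)-F(A)|\le2$ and $|u(A+v)-u(A)|\le1$. If $p_{G-A}(v)>0$, then by Lemma \ref{lemdel}(i), we have $u(A+v)=u(A)-1$, and $F(A+v)$ is the conditional expectation of $f(A\cup\U_{G-A})$ given $v\in\U_{G-A}$. Since $|\U_{G-A}|$ is deterministic, it follows that
\[\sum_{v\notin A}p_{G-A}(v)\big(F(A+v)-F(A)\big)=0,\qquad
\sum_{v\notin A}p_{G-A}(v)\big(u(A+v)-u(A)\big)=-u(A).\]
Except at the multiples of $\delta$, the derivatives of $\E F(A_s)$ and $\E u(A_s)$ are the expectations of the same sums, with $A=A_s$ and with $a_s(v)$ in place of $p_{G-A}(v)$. So \eqref{eqrates} gives
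\[\Big|\frac d{ds}\E F(A_s)\Big|\le4\delta n\qquad\text{and}\qquad\frac d{ds}\E u(A_s)\le-\E u(A_s)+2\delta n.\]
The second inequality implies that $\E u(A_{s_0})\le e^{-s_0}n+2\delta n\le3\delta n$. We also have $F(\emptyset)=\E f(\U_G)$ and $|F(A)-f(A)|\le u(A)$. Therefore, $|\E f(\widehat\U_G)-\E f(\U_G)|\le(4s_0+3)\delta n$. By Kantorovich duality,
\begin{equation}\label{eqW}
W(\U_G,\widehat\U_G)\le\delta_1n,\qquad\text{where }\delta_1=(4s_0+3)\delta=O(\delta\log(1/\delta)).
\end{equation}

Now we turn to the entropy. We may assume that $\delta$ is so small that $\delta_1\le1/2$. Give every vertex a fresh exponential clock, and let $\widehat X_s$ be the set of elements of $\widehat\U_G$ whose clock has rung by time $s$. We define
\[\varphi(G,o)=\int_0^{s_0}\E\,\eta\big(\widehat p_{G-\widehat X_s}(o)\big)\,ds.\]
This is a $(k+1)R_1$-local function. Couple $\U_G$ and $\widehat\U_G$ as in \eqref{eqW}, and use the same clocks for both. Then $\E|X_s\sd\widehat X_s|\le\delta_1n$. By Lemma \ref{lemdel}(ii) and Theorem \ref{thmmarg},
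\[\E\sum_v\big|p_{G-X_s}(v)-\widehat p_{G-\widehat X_s}(v)\big|\le2\delta_1n.\]
Hence, for $s\le s_0$, the integrand in Proposition \ref{propformula} differs from the corresponding integrand for $\sum_o\varphi(G,o)$ by at most $n\,\omega(2\delta_1)$.

For $s\ge s_0\ge1$, we have $\E\sum_vp_{G-X_s}(v)=e^{-s}|\U_G|\le e^{-s}n$. The function $\eta$ is concave, and it is increasing on $[0,1/e]$. So the integrand in Proposition \ref{propformula} is at most $nse^{-s}$. Altogether,
\[\frac1n\Big|H(\U_G)-\sum_o\varphi(G,o)\Big|\le s_0\,\omega(2\delta_1)+(s_0+1)e^{-s_0}=O(\delta\log^3(1/\delta)).\]
Choose $\delta$ to be a small constant multiple of $\varepsilon/\log^3(1/\varepsilon)$. Then both errors are at most $\varepsilon n$, and
\[(k+1)R_1=O\big(\delta^{-6}\log^2(1/\delta)\log^3D\big)=O(\varepsilon^{-7}\log^3D).\]

\subsection{The proof of Corollary \ref{corwindow}}

Apply Theorem \ref{thmmain} with $\varepsilon^2/D^{r+1}$ in place of $\varepsilon$, and let $R_0$ be the resulting radius. The law of $\widehat\U_G\cap B_r(G,o)$ depends only on $B_{R_0+r}(G,o)$. Under an optimal coupling, its total variation distance from the law of $\U_G\cap B_r(G,o)$ is at most $\sum_{v\in B_r(G,o)}\PP(v\in\U_G\sd\widehat\U_G)$. Every vertex lies in at most $D^{r+1}$ balls of radius $r$, so these distances sum to at most $\varepsilon^2|V(G)|$. The statement follows from Markov's inequality.

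\subsection{The proof of Theorem \ref{thment}}

Fix $0<\varepsilon<1/2$. The limit graph is locally finite. So there is a $D\ge2$ such that for all large $n$, at most $\varepsilon|V(G_n)|$ vertices of $G_n$ have degree larger than $D$. Let $G_n'$ be obtained by deleting them. By Lemma \ref{lemdel}(ii) and \eqref{fano},
\[|H(\U_{G_n})-H(\U_{G_n'})|\le\omega(\varepsilon)|V(G_n)|.\]
Let $R$ and $\varphi$ be provided by Theorem \ref{thmmain}, and set $\varphi(G_n',o)=0$ for deleted vertices. The number $\varphi(G_n',o)$ is determined by $B_{R+1}(G_n,o)$, and it takes only finitely many values. Hence, its average over $o\in V(G_n)$ converges. Thus, the upper and lower limits of $H(\U_{G_n})/|V(G_n)|$ differ by at most $2\varepsilon+2\omega(\varepsilon)$. Letting $\varepsilon\to0$ proves the first statement.

Now let $E_0$ be a set of edges meeting every even cycle of a graph $G$. If two matchings have the same uncovered vertices and agree on $E_0$, then their symmetric difference is a union of even cycles avoiding $E_0$, so it is empty. Therefore,
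\begin{equation}\label{eqmm}
0\le\log\mm(G)-H(\U_G)=H(\M_G\mid\U_G)\le|E_0|\log2,
\end{equation}
which gives the second statement.

\subsection{The proof of the upper bounds in Theorem \ref{thmforest}}

Let $G$ be a forest on $n$ vertices, and let $\ell=\lfloor R/10\rfloor$. We may assume that $\ell\ge5$, since for bounded $R$ the statement is trivial. We will locally find a small random set $X$ such that all components of $G-X$ have diameter less than $3\ell$.

Delete all vertices of degree at most $1$, and do this $\ell$ times in total. Let $G'$ be the remaining forest. A vertex deleted in round $i+1$ has a neighbor deleted in round $i$, and this neighbor had no other neighbor at that time. So the number of deleted vertices is nonincreasing from round to round. Considering one more round, we see that $G'$ has at most $n/\ell$ leaves. Thus, the set $X'$ of vertices of degree at least $3$ in $G'$ has size at most $n/\ell$.

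The graph $G'-X'$ is a union of paths. From each of its subpaths with $\ell$ vertices, select the vertex with the smallest label, as in the winnowing method of \cite{swa}. A selected vertex has the smallest label among the $\lceil\ell/2\rceil$ consecutive vertices starting from it in one of the two directions. So a given vertex is selected with probability at most $4/\ell$. Let $X$ consist of $X'$ and the selected vertices. Then $\E|X|\le5n/\ell$.

If a path of $G$ has $3\ell$ vertices, then its middle $\ell$ vertices lie in $G'$, so one of them is in $X$. Hence, the components of $G-X$ have diameter less than $3\ell$. Membership in $X$ is determined within distance $2\ell+1$. Thus, the labeled ball $B_R(G,o)$ determines the component $C_o$ of $o$ in $G-X$.

Using a second family of labels, we sample $\U_C$ independently in each component $C$ of $G-X$, and we let $\widehat\U_G$ be the union of these sets. Given $X$, it has the law of $\U_{G-X}$. So Lemma \ref{lemdel}(ii) gives $W(\U_G,\widehat\U_G)\le5n/\ell$.

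Finally, let $\varphi(G,o)$ be the expectation of $\log\mm(C_o)/|V(C_o)|$, where this ratio is $0$ if $o\in X$. Then $\sum_o\varphi(G,o)=\E\log\mm(G-X)$. By \eqref{eqmm}, we have $\log\mm=H(\U)$ for all forests. So by Lemma \ref{lemdel}(ii), \eqref{fano} and Jensen's inequality,
\[\Big|\log\mm(G)-\sum_o\varphi(G,o)\Big|\le n\,\omega(5/\ell)=O\Big(\frac{n\log R}R\Big).\]

\section{Examples}

\subsection{Paths: The lower bounds in Theorem \ref{thmforest}}

Let $P_j$ be the path on $j$ vertices. For any $R$-local function $\varphi$, the sum $\sum_o\varphi(P_j,o)$ is an affine function of $j$ for $j\ge2R$. In particular, this holds for $\E|\widehat\U_{P_j}|$, for any $R$-local rule.

For $j=2R,\,2R+1,\,2R+2$, the values of $|\U_{P_j}|$ are $0,1,0$, and the values of $\log\mm(P_j)$ are $0,\log(R+1),0$. An affine function cannot approximate the values $0,y,0$ at three consecutive integers with all errors less than $y/2$. Therefore, the two normalized errors in Theorem \ref{thmforest} are at least
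\[\frac1{4R+4}\qquad\text{and}\qquad\frac{\log(R+1)}{4R+4},\]
each on one of these three paths.

\subsection{The radius has to depend on the maximum degree}\label{subdeg}

\begin{proposition}\label{propdeg}
For any $R\ge1$ and any $R$-local rule, there is a finite graph $G$ with maximum degree at most $(10R+10)^{R+1}$ such that $W(\U_G,\widehat\U_G)>|V(G)|/3$.
\end{proposition}
\begin{proof}
We use the cluster tree graphs of Kuhn, Moscibroda and Wattenhofer \cite{kmw}, see also \cite{cl}. For $b=10(R+1)$, their construction gives a finite graph $G_1$ with maximum degree at most $b^{R+1}$ and girth larger than $2R+1$, together with disjoint independent sets $C_0$ and $C_1$, such that
\begin{itemize}
\item $|C_0|\ge(1-(R+1)/b)|V(G_1)|=0.9|V(G_1)|$;
\item each vertex of $C_0$ has one neighbor in $C_1$, and each vertex of $C_1$ has $b$ neighbors in $C_0$;
\item the $R$-balls around the vertices of $C_0\cup C_1$ are all isomorphic.
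\end{itemize}
Taking disjoint copies, we may assume that $|C_0|$ and $|C_1|$ are even and larger than $b$. Let $G_2$ be obtained by replacing the edges between $C_0$ and $C_1$ with a perfect matching on $C_0$ and a $b$-regular graph on $C_1$.

Recall that color refinement starts from a constant coloring. In each round, it replaces the color of a vertex by the pair consisting of this color and the multiset of the colors of the neighbors. Two vertices have the same color after $j$ rounds if and only if the $j$-balls around them in the universal covers are isomorphic, see \cite{kv}. In $G_1$, the set $C_0\cup C_1$ is monochromatic in the first $R$ rounds. Our modification preserves the number of neighbors that each vertex has in this set, and it changes no other edges. By induction, every vertex has the same color in $G_1$ and $G_2$ in the first $R$ rounds.

Replace $G_2$ by a finite cover of constant degree and girth larger than $2R+1$, and replace $C_0$ by its preimage. Then the vertices of $C_0$ have the same $R$-ball in both graphs, and they form the same fraction of all vertices. So the ratio $\theta=\E|\widehat\U_{G_i}\cap C_0|/|V(G_i)|$ does not depend on $i$.

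In $G_1$, the set $C_0$ is independent, so every matching leaves at least $0.8|V(G_1)|$ of its vertices uncovered. In $G_2$, the set $C_0$ has a perfect matching, so $|\U_{G_2}|\le0.1|V(G_2)|$. The normalized errors on the two graphs are therefore at least $0.8-\theta$ and $\theta-0.1$. One of these is at least $0.35$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{acfk} M.~Ab\'ert, P.~Csikv\'ari, P.~Frenkel and G.~Kun. Matchings in Benjamini-Schramm convergent graph sequences. \emph{Trans. Amer. Math. Soc.} 368, 2016.
\bibitem{bgknt} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali. Simple deterministic approximation algorithms for counting matchings. \emph{STOC}, 2007.
\bibitem{bm} F.~Bencs and A.~M\'esz\'aros. Atoms of the matching measure. arXiv:2005.12107.
\bibitem{bs} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, 2001.
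\bibitem{vdb} J.~van den Berg. On the absence of phase transition in the monomer-dimer model. In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.
\bibitem{bls} C.~Bordenave, M.~Lelarge and J.~Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{ce} Y.~Chen and R.~Eldan. Localization schemes: A framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{cg} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers. arXiv:2304.14289.
\bibitem{cl} C.~Coupette and C.~Lenzen. A breezing proof of the KMW bound. \emph{SOSA}, 2021. Full version: arXiv:2002.06005.
\bibitem{el} G.~Elek and G.~Lippner. Borel oracles. An analytical approach to constant-time algorithms. \emph{Proc. Amer. Math. Soc.} 138, 2010.
\bibitem{harris} D.~G.~Harris. Distributed local approximation algorithms for maximum matching in graphs and hypergraphs. arXiv:1807.07645.
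\bibitem{holley} R.~Holley. Free energy in a Markovian model of a lattice spin system. \emph{Comm. Math. Phys.} 23, 1971.
\bibitem{kv} A.~Krebs and O.~Verbitsky. Universal covers, color refinement, and two-variable counting logic: Lower bounds for the depth. \emph{LICS}, 2015.
\bibitem{kmw} F.~Kuhn, T.~Moscibroda and R.~Wattenhofer. Local computation: Lower and upper bounds. \emph{J. ACM} 63, 2016.
\bibitem{ln} M.~Luby and N.~Nisan. A parallel approximation algorithm for positive linear programming. \emph{STOC}, 1993.
\bibitem{lt} R.~Lyons and A.~Thom. Invariant coupling of determinantal measures on sofic groups. \emph{Ergodic Theory Dynam. Systems} 36, 2016.
\bibitem{meszent} A.~M\'esz\'aros. Limiting entropy of determinantal processes. \emph{Ann. Probab.} 48, 2020.
\bibitem{mesz} A.~M\'esz\'aros. Matchings on trees and the adjacency matrix: A determinantal viewpoint. arXiv:2011.04012.
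\bibitem{no} H.~N.~Nguyen and K.~Onak. Constant-time approximation algorithms via local improvements. \emph{FOCS}, 2008.
\bibitem{openai} OpenAI. The free uniform spanning forest is a factor of IID. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{swa} S.~Schleimer, D.~Wilkerson and A.~Aiken. Winnowing: Local algorithms for document fingerprinting. \emph{SIGMOD}, 2003.
\bibitem{yz} Y.~Yoshida and Z.~Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918.
\bibitem{young} N.~E.~Young. Sequential and parallel algorithms for mixed packing and covering. \emph{FOCS}, 2001.
\end{thebibliography}

\end{document}
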